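\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{ntn}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\true}{\mathrm{true}}
\newcommand{\Gt}{G^\true}
\newcommand{\Bt}{B^\true}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bFp}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
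\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Abstract representations and the true commutator]
{Abstract representations of algebraic groups and the true commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the rigidity theorems of Steinberg, Borel--Tits and Seitz from
semisimple groups to all quasi-split linear algebraic groups over perfect
fields of characteristic $p$, unipotent groups included. On the true
commutator, every abstract representation in characteristic $p$ is algebraic up
to field embeddings. As an application, we show that for large $q$ the finite
group $G(\Fq)$ determines a connected linear algebraic group $G$ up to isogeny.
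\end{abstract}
\maketitle

{\small \setcounter{tocdepth}{1} \tableofcontents}

\section{Introduction}

Geometric character theory studies the finite group $G(\Fq)$ through the
algebraic group $G$ \cite{Lus}, \cite{BD}. This raises the question of how much
of the geometry of $G$ is remembered by its group of rational points. For
semisimple groups the answer is classical \cite{St1}, \cite{BT}, \cite{Sei}:
once one passes to the simply connected cover, representations in the defining
characteristic are built from algebraic representations and field embeddings.
For unipotent groups the corresponding statement fails at once.

\begin{exam}
Every additive map $\alpha:k\ra k$ gives a representation
$x\mapsto\left(\begin{smallmatrix}1&\alpha(x)\\0&1\end{smallmatrix}\right)$ of
$\Ga(k)$. For a large field $k$, most such maps are unrelated to its
multiplication.
\end{exam}

Our goal is to show that this phenomenon disappears on the commutator subgroup.
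The derived group $G'=[G,G]$ is not the right place to express this, even for
unipotent $G$ (Example \ref{ex:heis}). The right place is the {\it true
commutator} $\Gt$, which Kamgarpour \cite{Kam} constructed for the study of
one-dimensional character sheaves. It is the largest connected \'etale cover of
$G'$ to which the commutator map of $G$ lifts. It takes over the role of the
simply connected cover, as in the following table.
\[
\begin{tabular}{|l|l|l|}
\hline
 & $G$ semisimple & $G$ arbitrary\\
\hline
{\small $\rho$ is algebraic on} & {\small the simply connected cover} & $\Gt$\\
\hline
{\small $G(\Fq)$ determines} & {\small the isogeny class} &
{\small the isogeny class}\\
\hline
\end{tabular}
\]

Throughout, fields have characteristic $p>0$, algebraic groups are linear, and
purely inseparable isogenies are regarded as isomorphisms. A connected group is
{\it quasi-split} if it has a Borel subgroup over the ground field. This holds
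for all solvable groups, and for all groups over finite or algebraically closed
fields. We write $X^\sigma$ for the base change of $X$ along $\sigma$, and
$\bar x$ for the image in $G$ of $x\in\Gt$.

\begin{thm}\label{t:main}
Let $G$ be a connected quasi-split group over an infinite perfect field $k$, let
$K$ be algebraically closed, and let $\rho:G(k)\ra\GL_n(K)$ be a homomorphism of
abstract groups. There exist field embeddings $\sigma_1,\dots,\sigma_m:k\ra K$
and homomorphisms of algebraic groups $\psi_i:(\Gt)^{\sigma_i}\ra\GL_n$, with
commuting images, such that
\begin{equation}\label{eq:main}
\rho(\bar x)=\psi_1(\sigma_1x)\cdots\psi_m(\sigma_mx)
\qquad\text{for all }x\in\Gt(k).
\end{equation}
\end{thm}

We will see that the image of $\Gt(k)$ is exactly the commutator subgroup of
$G(k)$. We will also see that, modulo the center of the Zariski closure of its
image, $\rho$ has the form \eqref{eq:main} on the whole of $G(k)$ (Corollary
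\ref{c:center}).

We now turn to finite fields. A group has {\it complexity at most $c$} if it is
a subgroup of $\GL_c$ defined by equations of degree at most $c$.

\begin{thm}\label{t:finite}
Given $p,c,n$, there is a constant $b$ with the following property. Let $q>b$ be
a power of $p$ and let $G$ be a connected group over $\Fq$ of complexity at most
$c$. Then every homomorphism $\rho:G(\Fq)\ra\GL_n(\bFp)$ satisfies
\eqref{eq:main}, where $m\le b$, each $\sigma_i$ is a power of Frobenius, and
the image of $(\Gt)^{\sigma_i}$ in $G^{\sigma_i}\times\GL_n$ has complexity at
most $b$.
\end{thm}

Our main application is an analogue, for linear groups, of Tate's isogeny
theorem \cite{Tat}. It uses a single finite field and no Galois action.

\begin{thm}\label{t:isogeny}
Given $p$ and $c$, there is a constant $b$ with the following property. Let
$q>b$ be a power of $p$, let $G$ and $H$ be connected groups over $\Fq$ of
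complexity at most $c$, and let $\phi:G(\Fq)\ra H(\Fq)$ be an isomorphism of
finite groups. Then:
\begin{enumerate}
\item[(i)] $G$ and $H$ are isogenous over $\Fq$.
\item[(ii)] Modulo centers, $\phi$ is induced by an isomorphism of algebraic
groups $G/Z(G)\ra H/Z(H)$.
\item[(iii)] On the image of $\Gt(\Fq)$, $\phi$ is induced by an isomorphism of
algebraic groups $\Gt\ra H^\true$.
\end{enumerate}
\end{thm}

It follows that, for groups with connected center, the Shintani twisting
operator depends only on the abstract group $G(\Fq)$ (Corollary
\ref{c:shintani}). The constants $b$ come from a compactness argument and are
not explicit.

\begin{rem}
For simply connected split semisimple groups, Theorem \ref{t:main} is due to
Seitz \cite{Sei}; see also \cite{BR}. The case of reductive targets goes back to
Borel and Tits \cite{BT}, and that of irreducible representations of finite
groups of Lie type to Steinberg \cite{St1}. Much less has been available for
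non-reductive groups. Fr\'econ \cite{Fre} studied abstract {\it isomorphisms}
over algebraically closed fields by model theory, and Chatterjee \cite{Cha}
studied homomorphisms of unipotent groups in characteristic zero. Automorphisms
have been computed for particular families of unipotent groups; see, for
instance, \cite{Gib}, \cite{LW}, \cite{SV}. As far as we know, the three
theorems above are new already for unipotent groups.
\end{rem}

\subsection{Organization of the text}
In \S\ref{s:standard} we prove the result on which everything rests (Theorem
\ref{t:rank}). Roughly speaking, a kernel $f(c(x,y))$ of finite rank, with
$c(x,0)=0$, must be algebraic in $x$ up to field embeddings. It will be applied
with $c$ the commutator and $f$ a matrix entry of $\rho$.

In \S\ref{s:true} we show that the generic element of $\Gt$ is a product of
lifted commutators of rational functions. This is the step which singles out the
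true commutator. Theorem \ref{t:main} is proved in \S\ref{s:reps}. As in
\cite{BT}, we make repeated use of the Zariski closure of the graph of $\rho$.
In \S\ref{s:finite} we pass to finite fields by ultraproducts. Appendix
\ref{a:examples} contains examples showing that the statements cannot be
simplified.

\section{Standard maps}\label{s:standard}

\subsection{Twisting by field embeddings}

\begin{ntn}
We replace every variety by its perfection \cite{Ser}, \cite[\S1.9]{BD}. Thus
regular functions have $p$-th roots and bijective homomorphisms are
isomorphisms. A {\it cover} of a connected group is an isogeny onto it from a
connected group; its kernel is central. Two groups are {\it isogenous} if they
have a common cover. We put $[g,h]=ghg^{-1}h^{-1}$. Until \S\ref{s:finite}, $k$
is an infinite perfect field and $K$ is algebraically closed.
\end{ntn}

Let $X$ be a variety over $k$ and let $\Sigma$ be a finite set of embeddings
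$k\ra K$. Put $X^\Sigma=\prod_{\sigma\in\Sigma}X^\sigma$, and let
$\iota:X(k)\ra X^\Sigma(K)$ be the map $x\mapsto(\sigma x)_\sigma$.

\begin{defe}
Let $Y$ be a variety over $K$. A map $X(k)\ra Y(K)$ is {\it $\Sigma$-standard}
if it equals $\psi\circ\iota$ for a morphism $\psi:X^\Sigma\ra Y$. It is {\it
standard} if it is $\Sigma$-standard for some $\Sigma$.
\end{defe}

The notion does not change if a member of $\Sigma$ is composed with a power of
Frobenius. We may therefore always take $\Sigma$ to be {\it reduced}, meaning
that no two of its members differ by a power of Frobenius.

\begin{lemma}\label{l:dense}
If $X$ is unirational and $\Sigma$ is reduced, then $\iota(X(k))$ is dense in
$X^\Sigma$. This applies to connected groups \cite[18.2]{Bor}.
\end{lemma}

\begin{proof}
It suffices to treat $X=\Ga$. A proper closed subgroup of $\Ga^\Sigma$ is killed
by a nonzero additive polynomial. Such a polynomial cannot vanish on $\iota(k)$,
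because the embeddings $\Fr^j\sigma$ are distinct, hence linearly independent.
\end{proof}

\subsection{Functions of finite degree}
For $f:k^N\ra K$ and $v\in k^N$, put $\Delta_vf(x)=f(x+v)-f(x)$. Let $\cP_j$ be
the space of functions killed by every product of $j+1$ operators $\Delta_v$.
Its elements are said to have {\it degree at most $j$}; a function of negative
degree is zero. Degrees are subadditive under products, and finiteness of the
degree is preserved by composition with morphisms $\bA^d\ra\bA^N$. Standard
functions on $k^N$ are the polynomials in the functions $\sigma(x_i)$. They have
finite degree.

The {\it top form} of $f\in\cP_j$ is the symmetric multi-additive map
\[
\Phi_f(v_1,\dots,v_j)=\Delta_{v_1}\cdots\Delta_{v_j}f\in K.
\]
It vanishes if and only if $f\in\cP_{j-1}$. Let $R_j=K\otimes k^{\otimes j}$,
with tensor products over $\Fp$. For $\lambda\in k$, let $\lambda_s\in R_j$ be
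the copy of $\lambda$ in the $s$-th factor $k$. For
$\bi\in\{1,\dots,N\}^j$, restricting $v_s$ to the $i_s$-th coordinate axis gives
a $K$-linear functional $\Phi_{f,\bi}$ on $R_j$. These functionals determine
$\Phi_f$.

For $a\in\bN^N$ and $\lambda\in k$, put
$([\lambda]_af)(x)=f(\lambda^{a_1}x_1,\dots,\lambda^{a_N}x_N)$. When all $a_i$
equal $1$ we write $[\lambda]$. These operators commute, and
\begin{equation}\label{eq:scale}
\Phi_{[\lambda]_af,\bi}(r)=
\Phi_{f,\bi}\big(\lambda_1^{a_{i_1}}\cdots\lambda_j^{a_{i_j}}\,r\big).
\end{equation}

\begin{lemma}\label{l:finite}
Let $b_1,\dots,b_j$ be positive integers. There exist $P_0,\dots,P_j\in\Fp[X]$
such that $\Fp[X_1,\dots,X_j]$ is a finite module over the subring generated by
the elements $\prod_sP_l(X_s)^{b_s}$, $0\le l\le j$.
\end{lemma}

\begin{proof}
Take pairwise coprime monic polynomials of the same degree $\delta>0$. The
products are sections of the ample line bundle
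$\cO(\delta b_1,\dots,\delta b_j)$ on $(\bP^1)^j$. They have no common zero,
since each of the $j$ coordinates is a root of at most one $P_l$. Together with
the section $1$, they define a finite morphism $(\bP^1)^j\ra\bP^{j+1}$, and
$\bA^j$ is the preimage of an affine chart.
\end{proof}

\begin{lemma}\label{l:integral}
Let $a,b\in\bN^N$, with all $b_i>0$, and let $e\ge0$. There is an integer $m$
such that, for every $\lambda\in k$, the operator $[\lambda]_a$ on $\cP_e$
satisfies a monic equation of degree $m$ whose coefficients are $K$-linear
combinations of operators $[\mu]_b$.
\end{lemma}

\begin{proof}
Fix $j\le e$ and $\bi$. By Lemma \ref{l:finite}, the monomial
$\prod_sX_s^{a_{i_s}}$ satisfies a monic equation whose coefficients are linear
combinations of products $\prod_sP(X_s)^{b_{i_s}}$ with $P\in\Fp[X]$. Substitute
$X_s=\lambda_s$ and use \eqref{eq:scale} with $\mu=P(\lambda)$. We obtain a
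monic polynomial $Q_{j,\bi}$, with coefficients of the required kind and with
degree independent of $\lambda$, such that the $\bi$-th component of the top
form of $Q_{j,\bi}([\lambda]_a)f$ vanishes for all $f\in\cP_j$. The product of
the $Q_{j,\bi}([\lambda]_a)$ over $\bi$ maps $\cP_j$ to $\cP_{j-1}$. Hence the
product over all $j$ and $\bi$ kills $\cP_e$.
\end{proof}

\begin{prop}\label{p:scaling}
Let $f:k^N\ra K$ have finite degree. Suppose there is an integer $m$ such that,
for every $\lambda\in k$, the functions $[\lambda]^if$, $i\ge0$, span a space of
dimension at most $m$. Then $f$ is standard.
\end{prop}

\begin{proof}
We use induction on the degree $j$ of $f$, the case $j=0$ being clear.

\underline{Step 1}: Fix $\bi$ and let $J$ be the largest ideal of $R_j$ killed
by $\Phi_{f,\bi}$. By \eqref{eq:scale}, every element $\mu_1\cdots\mu_j$ has
degree at most $m$ over $K$ in $R_j/J$. Apply Lemma \ref{l:finite} with all
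$b_s=1$. It shows that every $\lambda_s$ has degree at most $m'$ in $R_j/J$,
where $m'$ is independent of $\lambda$.

Let $\bar R\subset R_j/J$ be the image of $K\otimes k$ under the $s$-th factor.
Since $k$ is perfect, $\lambda_s$ is a $p^l$-th power of an element of degree at
most $m'$, for every $l$. It is therefore killed by a separable polynomial, and
$\bar R$ is a directed union of algebras $K^r$. The characters of $\bar R$ are
given by embeddings $k\ra K$. An infinite field is not a finite union of proper
subfields, so any finite set of embeddings is separated by a single $\lambda$.
Hence $\bar R$ has at most $m'$ characters and is a finite product of copies of
$K$. It follows that $\Phi_{f,\bi}$ is a linear combination of functionals
$\sigma_1\otimes\dots\otimes\sigma_j$.

\underline{Step 2}: By Step 1, the $K$-linear extension of $\Phi_f$ is a
symmetric form on a quotient $K^{N\times S}$ of $K\otimes k^N$. Here $S$ is a
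finite set of embeddings, and the coordinates are the $\sigma(x_i)$. The form
vanishes when $p$ of its arguments coincide. Indeed, the expression
$\Phi_f(v,\dots,v,\ast)$, with $v$ repeated $p$ times, is additive and
$p$-semilinear in $v$, and it vanishes on $k^N$ since $\Delta_v^p=0$. Therefore
$\Phi_f$ is a linear combination of top forms of monomials in the $\sigma(x_i)$
with all exponents less than $p$.

We have found a standard function $f_1$ with $f-f_1\in\cP_{j-1}$. Being a finite
sum of eigenfunctions of the operators $[\lambda]$, the function $f_1$ satisfies
the hypothesis of the proposition. So does $f-f_1$, and the induction is
complete.
\end{proof}

\subsection{Kernels of finite rank}

\begin{thm}\label{t:rank}
Let $c:\bA^d\times\bA^{d'}\ra\bA^N$ be a morphism over $k$ with $c(x,0)=0$, and
let $f:k^N\ra K$ have finite degree. Suppose that the functions
$x\mapsto f(c(x,y))$, for $y\in k^{d'}$, span a finite-dimensional space $V$.
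Then $V$ consists of standard functions.
\end{thm}

\begin{proof}
After raising $x$ and $y$ to a $p$-power, we may assume that $c$ is an ordinary
polynomial map. Write $c=\sum c_{ab}$, where $c_{ab}$ is homogeneous of degree
$a$ in $x$ and $b$ in $y$. By hypothesis, only $b>0$ occurs. Consider the
function $\tilde f((z_{ab}))=f(\sum z_{ab})$ on $\bigoplus_{a,b}k^N$. This space
carries two systems of weights, which we again call $a$ and $b$. We have
\[
\big([\lambda]_a[\mu]_b\tilde f\big)\big((c_{ab}(x,y))\big)
=f(c(\lambda x,\mu y)).
\]
Apply Lemma \ref{l:integral} to $\tilde f$. It expresses $f(c(\lambda^mx,y))$ as
a linear combination of the $f(c(\lambda^ix,\mu y))$ with $i<m$, where $m$ is
independent of $\lambda$. Thus $\sum_{i<m}[\lambda]^iV$ is stable under
$[\lambda]$. Its dimension is at most $m\dim V$, so Proposition \ref{p:scaling}
applies to every element of $V$.
\end{proof}

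\section{Generating the true commutator}\label{s:true}

\subsection{Recollections}
Let $G$ be a connected group over $k$. We use the following properties of the
cover $\Gt\ra G'$, proved in \cite[\S4]{Kam} over an algebraically closed field.
\begin{enumerate}
\item[T1)] The commutator map has a lift $\{-,-\}:G\times G\ra\Gt$ with
$\{1,1\}=1$. The cover $\Gt$ dominates every cover of $G'$ with this property.
\item[T2)] There is a cover $\tG\ra G$ with $\tG'=\Gt$.
\end{enumerate}
By T1), $\Gt$ is unique up to a unique isomorphism, so it descends to $k$. The
cover in T2) can be chosen over $k$: replace it by the neutral component of the
fiber product of its Galois conjugates.

The lifted commutators generate $\Gt$. Two lifts of a morphism from a connected
variety agree as soon as they agree at one point. This gives
\begin{equation}\label{eq:identities}
\{g,1\}=\{1,g\}=1,\quad \{h,g\}=\{g,h\}^{-1},\quad \{hg,g\}=\{h,g\},\quad
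\{gz,h\}=\{g,h\}
\end{equation}
for $g,h\in G$ and $z\in Z(G)$.

\subsection{Unipotent groups}

\begin{lemma}\label{l:monomials}
Let $R$ be a $k$-algebra and let $E\subset\bN^d\setminus p\bN^d$ be finite. The
vectors $(w^e)_{e\in E}$, for $w\in R^d$, generate the additive group $R^E$.
\end{lemma}

\begin{proof}
Otherwise $\sum_e\phi_e(w^e)=0$ for all $w$, where the $\phi_e:R\ra\Fp$ are
additive and not all zero. Discard those $e$ for which $\phi_e=0$. Expanding the
exponents in base $p$, write $w^e$ as a product of $n(e)$ factors $w_i^{p^j}$,
each repeated fewer than $p$ times. Choose $e$ with $n=n(e)$ maximal, and let
$i_1,\dots,i_n$ be the indices of its factors. Apply
$\Delta_{v_1}\cdots\Delta_{v_n}$, where $v_s$ is $y_s\in R$ times the $i_s$-th
basis vector. We get
\begin{equation}\label{eq:polar}
\sum_{\bj}c_\bj\,\phi_{e(\bj)}\big(y_1^{p^{j_1}}\cdots y_n^{p^{j_n}}\big)=0.
\end{equation}
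Here $\bj$ runs through a nonempty finite set of tuples with $\min_sj_s=0$, and
$e(\bj)\in E$. The coefficient $c_\bj$ is a product of factorials of digits, so
it is nonzero in $\Fp$.

The products in \eqref{eq:polar} define surjective ring homomorphisms
$m_\bj:R^{\otimes n}\ra R$. If $\bj\ne\bj'$, then $j_s-j_t\ne j'_s-j'_t$ for
some $s,t$. For $\lambda\in k$, the element
$\lambda_s^{p^{j_t}}-\lambda_t^{p^{j_s}}$ is killed by $m_\bj$. Since $k$ is
infinite, we can choose $\lambda$ so that $m_{\bj'}$ sends it to a unit. The
kernels of the $m_\bj$ are thus pairwise comaximal. By the Chinese remainder
theorem, \eqref{eq:polar} forces every $\phi_{e(\bj)}$ to vanish, which is a
contradiction.
\end{proof}

Let $C$ be a connected unipotent group and let $Y$ be a geometrically
irreducible affine variety with $Y(k)$ dense. Let $\pi:\bA^d\times Y\ra C$ be a
morphism with $\pi(0,y)=1$. Call a morphism $X\ra C$ a {\it word} if it is a
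finite product of morphisms $\pi(x_l(-),y_l)^{\pm1}$, where $x_l:X\ra\bA^d$ is a
morphism over $k$ and $y_l\in Y(k)$.

\begin{prop}\label{p:word}
Suppose that the image of $\pi$ generates $C$ and that $\pi$ lifts to no
nontrivial cover of $C$. Then the identity map of $C$ is a word.
\end{prop}

\begin{proof}
We use induction on $\dim C$. Choose a central subgroup $V\cong\Ga$ and put
$\bar C=C/V$. The induced map $\bar\pi$ satisfies the hypotheses, because a
cover of $\bar C$ pulls back to a cover of $C$. Hence there is a word
$s:\bar C\ra C$ which is a section of the projection. Multiplying by the
constant word $s(1)^{-1}$, we may assume $s(1)=1$. Put
\[
z(a,b)=s(a)s(b)s(ab)^{-1},\qquad
\gamma(x,a,b;y)=\pi(x,y)\,s(\bar\pi(x,y))^{-1}z(a,b).
\]
Both maps take values in $V$, and $\gamma(-;y)$ is a word for $y\in Y(k)$. The
map $\gamma$ is not identically trivial, since otherwise $s(\bar C)$ would be a
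proper subgroup containing the image of $\pi$.

View $w=(x,a,b)$ as a point of an affine space with origin $(0,1,1)$. Since
$\gamma$ vanishes at the origin, we can write
\[
\gamma(w;y)=\sum_{e\in E}\alpha_{e,y}(w^e).
\]
Here $E$ is as in Lemma \ref{l:monomials}, and $\alpha_{e,y}$ is a Laurent
polynomial in the Frobenius $F$ with coefficients regular in $y$. Let
$\alpha\ne0$ generate the right ideal of $\End(\Ga)=k[F^{\pm1}]$ spanned by the
$\alpha_{e,y}$ with $y\in Y(k)$. Lemma \ref{l:monomials}, applied to
$R=\cO(\Ga)$, shows that $v\mapsto\sum_e\alpha_{e,y}(\delta_e(v))$ is a word for
all $\delta_e\in\End(\Ga)$ and $y\in Y(k)$. Consequently $\alpha:\Ga\ra V$ is a
word.

Next, divide each $\alpha_{e,y}$ by $\alpha$ with remainder, over $\cO(Y)$. The
remainders vanish on $Y(k)$, hence identically. Thus $\gamma=\alpha\circ\gamma'$
for a morphism $\gamma'$ which vanishes at the origin for every $y$. Fix
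$y_0\in Y(k)$ and put $z'(a,b)=\gamma'(0,a,b;y_0)$. Then $\alpha\circ z'=z$. As
$\ker\alpha$ is finite and $\bar C$ is connected, $z'$ is a normalized
$2$-cocycle. The corresponding extension $\Ga\times_{z'}\bar C$ is a cover of
$C$, by the map $(v,a)\mapsto\alpha(v)s(a)$. The morphism $\pi$ lifts to it, by
$(x,y)\mapsto(\gamma'(x,1,1;y),\bar\pi(x,y))$. Therefore $\alpha$ is an
isomorphism, and the inclusion of $V$ is a word. So is the identity map
$c\mapsto(c\,s(\bar c)^{-1})\,s(\bar c)$.
\end{proof}

\begin{cor}\label{c:solvable}
Let $B=T\ltimes U$ be a connected solvable group, with $T$ a torus and $U$
unipotent. There are morphisms $u_l,u'_l:\Bt\ra U$ and points
$t_l,t'_l\in T(k)$ such that
$x=\prod_l\{u_l(x)t_l,\,u'_l(x)t'_l\}$ for all $x\in\Bt$.
\end{cor}

\begin{proof}
The variety $U^2$ is an affine space, and $\{t,t'\}=1$ on the connected variety
$T^2$. Apply the proposition to $\pi(u,u';t,t')=\{ut,u't'\}$, and remove the
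inverses by \eqref{eq:identities}.
\end{proof}

\subsection{Quasi-split groups}
Let $B$ be a Borel subgroup of $G$. By T1), there is a homomorphism
$\Bt\ra\Gt$ compatible with lifted commutators.

\begin{lemma}\label{l:borel}
This homomorphism identifies $\Bt$ with a maximal connected unipotent subgroup
of $\Gt$.
\end{lemma}

\begin{proof}
We may work over $\bar k$. The flag variety $X=G/B$ satisfies
$H^i(X,\cO)=0$ for $i>0$ \cite{Kem}.

Let $A$ be a finite abelian $p$-group. By the Artin--Schreier sequence,
$H^i(X,A)=0$ for $i>0$. The morphism of classifying stacks
$[\mathrm{pt}/B]\ra[\mathrm{pt}/G]$ is proper with fiber $X$, so it induces a
bijection on $H^2(-,A)$. In other words, every central extension of $B$ by $A$
is the restriction of one of $G$. Choose $\tilde B$ as in T2). Since $\Bt$ is
unipotent, we may divide $\tilde B$ by the prime-to-$p$ part of the kernel. Then
$\tilde B$ is contained in a cover $\tG$ of $G$. The composition
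$\Bt\ra\Gt\ra\tG'$ is the inclusion $\tilde B'\subset\tG'$. Hence $\Bt\ra\Gt$ is
injective.

Let $Q$ be the unipotent factor of $B/B'$. The $Q$-torsor $G\times^BQ\ra X$ is
trivial, because $H^1(X,\cO)=0$. Its sections form a principal homogeneous space
under $Q$, on which $G$ acts. This extends $B\ra Q$ to a homomorphism $G\ra Q$.
Hence every unipotent element of $B\cap G'$ lies in $B'$. So $B'$ is a maximal
connected unipotent subgroup of $G'$, and the lemma follows by comparing
dimensions.
\end{proof}

\begin{thm}\label{t:generate}
Let $G$ be quasi-split, and let $B_+$ and $B_-$ be opposite Borel subgroups over
$k$. For every perfect field $L\supset k$, the group $\Gt(L)$ is generated by
$B_+^\true(L)$ and $B_-^\true(L)$.
\end{thm}

\begin{proof}
By Lemma \ref{l:borel}, both subgroups contain the unipotent radical $R$ of
$\Gt$. Their images in $S=\Gt/R$ are the unipotent radicals of opposite Borel
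subgroups. The group $S$ is a cover of the derived group of $G/R_u(G)$. The
commutator map of a reductive group lifts to the simply connected cover of its
derived group \cite[2.0.2]{Del}, so $S$ is simply connected by T1). For a simply
connected quasi-split semisimple group, the $L$-points of two opposite maximal
unipotent subgroups generate $S(L)$ \cite{St2}, \cite[\S1.1]{Tit}. It remains to
note that $H^1(L,R)$ is trivial.
\end{proof}

\begin{cor}\label{c:section}
Let $G$ be quasi-split.
\begin{enumerate}
\item[(i)] The image of $\Gt(k)$ is the commutator subgroup of $G(k)$.
\item[(ii)] On a dense open subset of $\Gt$, the identity map is a product of
morphisms to $B_+^\true$ and $B_-^\true$.
\item[(iii)] For large $r$, the map $G^{2r}\ra\Gt$ given by a product of $r$
lifted commutators has a rational section.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take $L=k$ and use Corollary \ref{c:solvable}. For (ii), take $L$ to be
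the function field of $\Gt$. Statement (iii) follows from (ii) and Corollary
\ref{c:solvable}.
\end{proof}

\section{Representations of the group of rational points}\label{s:reps}

\subsection{Unipotent groups}
Let $U$ be a connected unipotent group and let $\rho:U(k)\ra\GL_n(K)$ be a
homomorphism. Identify $U$ with $\bA^N$, sending $1$ to $0$. The following lemma
is a case of Leibman's theory of polynomial mappings \cite{Lei}.

\begin{lemma}\label{l:degree}
The matrix entries of $\rho$ have finite degree.
\end{lemma}

\begin{proof}
For a map $\gamma$ from $k^N$ to a group, put
$\partial_v\gamma(x)=\gamma(x)^{-1}\gamma(x+v)$. Suppose that $\gamma$ takes
values in upper unitriangular matrices over a field. We claim that its entries
have finite degree if and only if, for some $s$, all its $s$-fold derivatives
are trivial.

Suppose that $\gamma_{ij}$ has degree at most $e(j-i)-t$ for all $i<j$, where
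$t\ge0$. The formula $\partial_v\gamma=1+\gamma^{-1}\Delta_v\gamma$ gives the
same bound for $\partial_v\gamma$, with $t+1$ in place of $t$. This proves one
implication. Conversely,
\[
\Delta_v\gamma_{ij}=\sum_{i\le l<j}\gamma_{il}\,(\partial_v\gamma)_{lj}.
\]
Induction on $s$, and then on $j-i$, bounds the degree of $\gamma_{ij}$ in terms
of $s$ and the size of the matrices. The claim follows.

Now embed $U$ in a unitriangular group over $k$. By the claim, the iterated
derivatives of the map $k^N\ra U(k)$ are eventually trivial. The same then holds
for its composition with $\rho$. Elements of $\rho(U(k))$ have $p$-power order,
so this group is conjugate to a unitriangular one. Apply the claim again.
\end{proof}

For a reduced set $\Sigma$, let $\tU_\Sigma\subset U^\Sigma\times\GL_n$ be the
closure of the subgroup $\{(\iota u,\rho(u))\}$. By Lemma \ref{l:dense}, it maps
onto $U^\Sigma$. Let $N_\Sigma\subset\GL_n$ be the kernel. It is unipotent, and
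it decreases as $\Sigma$ grows.

\begin{prop}\label{p:unipotent}
For some $\Sigma$, the group $N_\Sigma$ is central in $\tU_\Sigma$.
\end{prop}

\begin{proof}
Let $f$ be a matrix entry of $\rho$. For every $y\in U(k)$, the function
$x\mapsto f([x,y])$ is a linear combination of products of an entry of $\rho(x)$
and an entry of $\rho(x)^{-1}$. So these functions span a finite-dimensional
space. By Lemma \ref{l:degree} and Theorem \ref{t:rank}, they are standard, and
one set $\Sigma$ serves for all $f$ and $y$. Thus
$\rho(x)\rho(y)\rho(x)^{-1}=\psi_y(\iota x)$ for a morphism $\psi_y$. By
density, $e\rho(y)e^{-1}=\psi_y(\xi)$ for all $(\xi,e)\in\tU_\Sigma$. Taking
$\xi=1$, we see that $N_\Sigma$ commutes with $\rho(y)$.
\end{proof}

\subsection{Solvable groups}
Let $T$ be a torus acting on $U$. For a function $f:U(k)\ra K$, put
$\delta f(u,u')=f(uu')-f(u)-f(u')$.

\begin{lemma}\label{l:eigen}
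Suppose that $\delta f$ is standard and that $f({}^tu)=\theta(t)f(u)$ for a
nontrivial character $\theta:T(k)\ra K^\times$. Then $f$ is standard.
\end{lemma}

\begin{proof}
\underline{Step 1}: Suppose that $U=V$ is an irreducible linear representation
of $T$ over $k$. If $T$ acts trivially, then $f=0$. Otherwise, let
$\chi:T(k)\ra\End_k(V)$ be the action, and let $k_1$ be the $k$-algebra
generated by its image. Then $k_1$ is a field, and $V(k)$ is a line over $k_1$.

The functions $v\mapsto\delta f(av,bv)$, for $a,b\in k_1$, span a
finite-dimensional space $W$, since $\delta f$ is standard. Modulo $W$, the
functions $v\mapsto f(av)$ depend additively on $a$. They therefore span a
cyclic module over the ring
\[
\bar R=(K\otimes k_1)\big/\big(\chi(t)-\theta(t):t\in T(k)\big).
\]
The $p$-th power map is bijective on $T(k)$. Hence the Frobenius automorphism of
$K\otimes k_1$ permutes the displayed generators, and $\bar R$ is perfect, in
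particular reduced.

Let $\Omega\supset K$ be algebraically closed. We show that $\bar R$ has at most
one $\Omega$-point. Two such points are embeddings $\tau,\tau':k_1\ra\Omega$
which agree on $\chi(T(k))$. We have $\tau\chi(t)=\chi_\tau(\sigma t)$, where
$\sigma=\tau|_k$ and $\chi_\tau$ is a nonzero weight of $T^\sigma$ on
$V^\sigma$. The same holds for $\tau'$. By Lemma \ref{l:dense},
$\tau'=\Fr^j\tau''$ for some $j$ and some $\tau''$ extending $\sigma$. Then
$\chi_\tau=p^j\chi_{\tau''}$. The weights of $V$ are conjugate under a finite
group, so $j=0$. Thus $\tau$ and $\tau'$ agree on $k$, and hence on $k_1$.

It follows that $\dim_K\bar R\le1$. So the functions $[\lambda]f$ span a
finite-dimensional space. Moreover, $f$ has finite degree, because
$\Delta_vf=f(v)+\delta f(-,v)$. By Proposition \ref{p:scaling}, $f$ is standard.

\underline{Step 2}: In general we use induction on $\dim U$. The group $U$ has a
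nontrivial connected central $T$-stable subgroup killed by $p$. By a theorem of
Tits \cite[B.4.3]{CGP}, such a subgroup is a linear representation of $T$. Let
$V$ be an irreducible subrepresentation. By Step 1, $f|_V$ is standard. The
projection $U\ra U/V$ has a $T$-equivariant section $s$, since $U/V$ is affine
and $T$ is linearly reductive. Put $z(a,b)=s(a)s(b)s(ab)^{-1}\in V$. Then
\[
\delta(f\circ s)(a,b)=\delta f(s(a),s(b))-f(z(a,b))-\delta f(z(a,b),s(ab))
\]
is standard. By induction, $f\circ s$ is standard. So is
$f(v\,s(a))=f(v)+f(s(a))+\delta f(v,s(a))$.
\end{proof}

\begin{prop}\label{p:solvable}
Let $B=T\ltimes U$ and let $\rho:B(k)\ra\GL_n(K)$ be a homomorphism. Then the
map $x\mapsto\rho(\bar x)$ is standard on $\Bt(k)$.
\end{prop}

\begin{proof}
Choose $\Sigma$ as in Proposition \ref{p:unipotent}, so large that $N=N_\Sigma$
does not decrease when $\Sigma$ is enlarged. Put $\tU=\tU_\Sigma$. The group
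$T(k)$ acts on $\tU$ through conjugation by $(\iota t,\rho(t))$. These elements
commute, and they are semisimple because $T(k)$ is $p$-divisible. So $\cO(\tU)$
and $\cO(N)$ are direct sums of characters of $T(k)$.

We claim that $T(k)$ acts trivially on $N$. Suppose that there is a nonzero
eigenvector $\lambda\in\Hom(N,\Ga)$ whose character $\theta$ is nontrivial. The
$\Ga$-torsor over the affine variety $U^\Sigma$ obtained from $\tU$ and
$\lambda$ is trivial. Thus there exists $\Psi\in\cO(\tU)$ with
\[
\Psi(\tilde u\nu)=\Psi(\tilde u)+\lambda(\nu)\qquad\text{for all }\nu\in N.
\]
Replacing $\Psi$ by its $\theta$-component, we may assume that it is a
$\theta$-eigenfunction. Since $N$ is central, $\delta\Psi$ descends to
$U^\Sigma\times U^\Sigma$. By Lemma \ref{l:eigen}, the function
$u\mapsto\Psi(\iota u,\rho(u))$ is $\Sigma'$-standard for some reduced
$\Sigma'\supset\Sigma$. The pullback of $\Psi$ to $\tU_{\Sigma'}$ then factors
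through $U^{\Sigma'}$. Hence $\lambda$ vanishes on $N_{\Sigma'}=N$, which is a
contradiction.

So $T(k)$ acts trivially on $\Hom(N,\Ga)$, and hence on $N/pN$. It therefore
acts on $N$ through a group of $p$-power exponent. As $T(k)$ is $p$-divisible,
the claim follows.

We have shown that $N$ commutes with $\rho(B(k))$. For fixed $t,t'\in T(k)$, the
morphism $((\xi,e),(\xi',e'))\mapsto[e\rho(t),e'\rho(t')]$ therefore descends
from $\tU\times\tU$ to $U^\Sigma\times U^\Sigma$. That is to say, the map
$(u,u')\mapsto\rho([ut,u't'])$ is standard. Now apply Corollary
\ref{c:solvable}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $C=\Gt$. By Proposition \ref{p:solvable}, the map $x\mapsto\rho(\bar x)$ is
standard on $B_+^\true(k)$ and on $B_-^\true(k)$. By Corollary
\ref{c:section}(ii), it equals $\psi\circ\iota$ on $C^\circ(k)$, for a dense
open subset $C^\circ\subset C$, a reduced set $\Sigma$, and a morphism
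$\psi:(C^\circ)^\Sigma\ra\GL_n$. By Lemma \ref{l:dense}, the identity
$\psi(xy)=\psi(x)\psi(y)$ holds generically. Hence $\psi$ extends to a
homomorphism $C^\Sigma\ra\GL_n$. Every element of $C(k)$ is a product of two
elements of $C^\circ(k)$, so $\rho(\bar x)=\psi(\iota x)$ on all of $C(k)$. The
$\psi_i$ are the restrictions of $\psi$ to the factors of $C^\Sigma$.
\end{proof}

We keep the notation $\Sigma$ and $\psi$. Let $E$ be the Zariski closure of
$\rho(G(k))$.

\begin{cor}\label{c:center}
There is a homomorphism of algebraic groups
$\bar\psi:(G/Z(G))^\Sigma\ra E/Z(E)$ such that $\rho(g)\equiv\bar\psi(\iota g)$
modulo $Z(E)$ for all $g\in G(k)$. Moreover,
$\psi(\{x,y\})=[\bar\psi(x),\bar\psi(y)]$ for $x,y\in G^\Sigma$.
\end{cor}

\begin{proof}
The closure of $\{(\iota g,\rho(g))\}$ in $G^\Sigma\times E$ maps onto
$G^\Sigma$. Its points $(x,e)$ satisfy $[e,\rho(h)]=\psi(\{x,\iota h\})$ for all
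$h\in G(k)$, by density. If $x$ is central, then \eqref{eq:identities} gives
$e\in Z(E)$. So this closure defines $\bar\psi$. The last formula also holds by
density.
\end{proof}

To prove the isogeny theorem, we need to lift $\bar\psi$ to $E$. Assume that
$k\subset K$, that $\rho$ takes values in $\GL_n(k)$, and that
$\Sigma\subset\Aut(k)$. Then $E$, $\psi$ and $\bar\psi$ are defined over $k$,
because they are determined by dense sets of $k$-points.

\begin{prop}\label{p:lift}
Under these assumptions, there exist covers $\cG_\sigma\ra G^\sigma$ and
homomorphisms $a_\sigma:\cG_\sigma\ra E$ over $k$, for $\sigma\in\Sigma$, which
have commuting images and whose product lifts $\bar\psi$.
\end{prop}

\begin{proof}
Choose $\tG$ as in T2) and put $J=\tG/\tG'$. Let
$\cE\subset\tG^\Sigma\times E$ be the closure of the graph of $\rho$ on
$\tG(k)$. It contains the graph $D$ of $\psi:(\tG')^\Sigma\ra E$, and $D$
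contains $[\cE,\cE]$. Thus $Q=\cE/D$ is commutative and maps onto $J^\Sigma$. We
claim that some connected subgroup of $Q$ is a cover of $J^\Sigma$.

For the toric part this follows from semisimplicity of tori up to isogeny. The
unipotent part of $J^\Sigma$ is isogenous to a product of groups $W_j$ of Witt
vectors of length $j$ \cite[V, \S3, 6.11]{DG}. It suffices to treat one subgroup
$W\subset J^\Sigma$ isogenous to $W_j$. Let $G_j$ be the neutral component of
the preimage of $J[p^j]$ in $\tG$. For $g\in G_j(k)$ we have
$g^{p^j}\in\tG'(k)$, so $(\iota g,\rho(g))^{p^j}\in D$. By Lemma \ref{l:dense},
the image of $Q[p^j]$ in $J^\Sigma$ contains $W$. Hence a connected subgroup of
$Q[p^j]$ maps onto $W$. This subgroup is isogenous to a product of groups $W_i$
with $i\le j$. One of the factors is not mapped into $pW$. It then maps onto
$W$, with finite kernel for dimension reasons. This proves the claim.

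The preimage $\cG\subset\cE$ of the subgroup just found is a cover of
$G^\Sigma$, and the projection $\cG\ra E$ lifts $\bar\psi$. Let $\cG_\sigma$ be
the neutral component of the preimage of $G^\sigma$ in $\cG$. These subgroups
commute with each other, since their mutual commutators are connected and
finite.
\end{proof}

\section{Finite fields}\label{s:finite}

\subsection{Ultraproducts}
Let $q_i$ be powers of $p$ tending to infinity, and fix a nonprincipal
ultrafilter. Let $k$ be the ultraproduct of the fields $\mathbb F_{q_i}$, and
let $K$ be the ultrapower of $\bFp$. Then $k$ is infinite and perfect, and every
geometrically irreducible variety over $k$ has a rational point \cite{Ax}. In
particular, every connected group over $k$ is quasi-split. A map is {\it
internal} if it is an ultraproduct of maps. An internal embedding $k\ra K$ is an
ultraproduct of powers of Frobenius, so it is an automorphism of $k$.

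Connected groups $G_i$ over $\mathbb F_{q_i}$ of bounded complexity define a
connected group $G$ over $k$, and $G(k)$ is the ultraproduct of the
$G_i(\mathbb F_{q_i})$. A finite collection of varieties and morphisms over $k$
or $K$ is given by finitely many polynomials. It therefore comes from a similar
collection for almost all $i$, satisfying the same identities. In particular,
$\Gt$ comes from covers of $G_i'$ to which the commutator map lifts. These
covers inherit the rational section of Corollary \ref{c:section}(iii), so the
commutator map lifts to no further cover. Thus they are the groups $G_i^\true$.

\begin{lemma}\label{l:internal}
Let $\Sigma$ be reduced and let $P\in\cO((\bA^d)^\Sigma)$. If $P\circ\iota$ is
internal and $P$ depends on the factor indexed by $\sigma$, then $\sigma$ is
internal.
\end{lemma}

\begin{proof}
The functions $P$ for which $P\circ\iota$ is internal form a $K$-vector space,
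stable under affine substitutions over $k$. By Lemma \ref{l:dense}, it is stable
under independent affine substitutions over $K$ in the factors of
$(\bA^d)^\Sigma$. So it contains a nonconstant function of the single coordinate
$X=\sigma(x_1)$. Using the substitutions $X\mapsto\alpha X$, we see that it
contains a nonconstant monomial $X^e$. It then contains every monomial occurring
in $(X+1)^e$. One of these has the form $X^{p^j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Suppose that for every $i$ there is a counterexample $(q_i,G_i,\rho_i)$ to the
statement with $b=i$. The ultraproduct is an internal homomorphism
$\rho:G(k)\ra\GL_n(K)$. Apply Theorem \ref{t:main}, with a reduced set of
embeddings, and discard the trivial factors. Each remaining $\psi_j$ is
nontrivial on $(B_+^\true)^{\sigma_j}$ or on $(B_-^\true)^{\sigma_j}$. These
groups are affine spaces, so $\sigma_j$ is internal by Lemma \ref{l:internal}.
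Hence \eqref{eq:main} holds for almost all $\rho_i$, with bounds independent of
$i$. This is a contradiction.
\end{proof}

\subsection{The isogeny theorem}
A {\it quasi-homomorphism} $G\rightsquigarrow H$ of connected groups is a
homomorphism from a cover of $G$ to $H$, taken up to passage to larger covers.
Quasi-homomorphisms can be composed, and they have well-defined images and
connected kernels.

\begin{proof}[Proof of Theorem \ref{t:isogeny}]
Consider a sequence of isomorphisms
$\phi_i:G_i(\mathbb F_{q_i})\ra H_i(\mathbb F_{q_i})$, with bounded complexity
and $q_i\ra\infty$. It suffices to prove the conclusions for almost all $i$. Let
$\phi:G(k)\ra H(k)$ be the ultraproduct.

\underline{Step 1}: As in the previous proof, there is a reduced set $\Sigma$ of
internal automorphisms of $k$ such that Theorem \ref{t:main} holds for $\phi$
with $\Sigma$, and for $\phi^{-1}$ with $\Sigma^{-1}$. Proposition \ref{p:lift}
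gives quasi-homomorphisms
\[
a_\sigma:G^\sigma\rightsquigarrow H,\qquad
b_\sigma:H^{\sigma^{-1}}\rightsquigarrow G\qquad(\sigma\in\Sigma).
\]
By Corollary \ref{c:center}, they induce homomorphisms $\bar a_\sigma$ and
$\bar b_\sigma$ between the quotients by the centers.

The images of the $b_\tau$ commute with each other, and together with $Z(G)$
they generate $G$. An element of one of them which lies in the product of $Z(G)$
and the others is therefore central. So $G/Z(G)$ is the direct product of the
images of the $\bar b_\tau$. Let $\mathrm{pr}_\tau$ be the projections. Since
$\phi^{-1}\phi$ is the identity,
\[
\mathrm{pr}_\tau(g)=\prod_{\sigma\in\Sigma}
\bar b_\tau\,\bar a_\sigma^{\tau^{-1}}(\tau^{-1}\sigma g)
\qquad\text{for all }g\in G(k).
\]
The set $\tau^{-1}\Sigma$ is reduced. By Lemma \ref{l:dense},
\begin{equation}\label{eq:cross}
\bar b_\tau\,\bar a_\tau^{\tau^{-1}}=\mathrm{pr}_\tau,\qquad
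\bar b_\tau\,\bar a_\sigma^{\tau^{-1}}=1\quad\text{for }\sigma\ne\tau.
\end{equation}
The same holds with the roles of $G$ and $H$ exchanged. We also note that the
center of $G(k)$ is $Z(G)(k)$, by density, and similarly for $H$.

\underline{Step 2}: All of this descends to $\mathbb F_{q_i}$ for almost all
$i$. We fix such an $i$ and drop it from the notation. Now each $\sigma$ is a
power $x\mapsto x^{p^{n_\sigma}}$. The relative Frobenius
$\Fr^{n_\sigma}:G\ra G^\sigma$ is an isomorphism over $\Fq$ which induces
$\sigma$ on rational points, and it is functorial in $G$. Put
\[
a=\prod_\sigma a_\sigma\Fr^{n_\sigma}:G\rightsquigarrow H,\qquad
b=\prod_\sigma b_\sigma\Fr^{-n_\sigma}:H\rightsquigarrow G.
\]
By \eqref{eq:cross}, the induced maps $\bar a$ and $\bar b$ between $G/Z(G)$ and
$H/Z(H)$ are mutually inverse. This proves (ii).

In the same way, the factors in \eqref{eq:main} combine to a homomorphism
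$\psi:\Gt\ra H'$ which induces $\phi$. By Corollary \ref{c:center}, it satisfies
\begin{equation}\label{eq:isoclinic}
\psi(\{x,y\})=[\bar a(x),\bar a(y)].
\end{equation}
The commutator map of $G$ thus lifts to the pullback of $H^\true$ along $\psi$.
By T1), $\psi$ lifts to a homomorphism $\Gt\ra H^\true$ which sends $\{x,y\}$ to
$\{\bar a(x),\bar a(y)\}$. Applying the same construction to $\phi^{-1}$ gives
its inverse. This proves (iii).

\underline{Step 3}: We use Fitting's argument. For large $l$, the image $G_0$ of
$(ba)^l$ is independent of $l$, and $ba$ restricts to a quasi-homomorphism of
$G_0$ onto itself. Let $A$ be the connected kernel of $(ba)^l$. It is central,
since $ba$ is the identity modulo the center. The intersection $A\cap G_0$ is
finite, so $A\times G_0\ra G$ is an isogeny. Similarly, we obtain an isogeny
$A_1\times H_0\ra H$ with $A_1$ central. The maps $a$ and $b$ carry $G_0$ and
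$H_0$ onto each other, so these two groups are isogenous.

\underline{Step 4}: It remains to compare $A$ and $A_1$. For a commutative group
$Z$ over $\Fq$, let $d_j(Z)=\dim Z[p^j]$. Let $P_Z$ be the characteristic
polynomial of Frobenius on the character lattice of its maximal torus. These
invariants determine $Z^0$ up to isogeny, and depend only on this isogeny class.
Under products, the $d_j$ add and the $P_Z$ multiply.

Suppose $Z$ has bounded complexity. The number of elements of $Z(\Fq)$ killed by
$p^j$ is $q^{d_j(Z)}$ times a bounded positive integer. The prime-to-$p$ part of
the order of $Z(\Fq)$ is $P_Z(q)$ times a bounded positive integer. There are
only finitely many possibilities for the monic polynomial $P_Z$. Hence, for
large $q$, the abstract group $Z(\Fq)$ determines the invariants.

Since $\phi$ identifies $Z(G)(\Fq)$ with $Z(H)(\Fq)$, the groups $Z(G)$ and
$Z(H)$ have the same invariants. Their neutral components are isogenous to
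$A\times Z(G_0)^0$ and $A_1\times Z(H_0)^0$. So $A$ and $A_1$ have the same
invariants, and (i) follows.
\end{proof}

\subsection{The twisting operator}
Let $G$ be a connected group over $\Fq$, with Frobenius endomorphism $\Fr_q$.
The {\it Shintani twisting operator} is a permutation of the conjugacy classes
of $G(\Fq)$. It sends the class of $g=x^{-1}\Fr_q(x)$ to that of $xgx^{-1}$. For
unipotent $G$, the trace functions of character sheaves are eigenvectors of this
operator \cite{Des}. Its definition uses points of $G$ outside $G(\Fq)$.

\begin{cor}\label{c:shintani}
In the situation of Theorem \ref{t:isogeny}, suppose that $Z(H)$ is connected.
Then $\phi$ intertwines the twisting operators of $G$ and $H$.
\end{cor}

\begin{proof}
Let $g=x^{-1}\Fr_q(x)\in G(\Fq)$. By \eqref{eq:identities},
$\Fr_q\{x,g\}=\{xg,g\}=\{x,g\}$, so $\{x,g\}\in\Gt(\Fq)$. Choose $y\in H$
lifting $\bar a(x)$. Then $y^{-1}\Fr_q(y)\in\phi(g)Z(H)$. By Lang's theorem for
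$Z(H)$, we may assume that $y^{-1}\Fr_q(y)=\phi(g)$. Now \eqref{eq:isoclinic}
gives
\[
\phi(xgx^{-1})=\psi(\{x,g\})\,\phi(g)=[y,\phi(g)]\,\phi(g)=y\,\phi(g)\,y^{-1}.
\qedhere
\]
\end{proof}

\appendix
\section{Examples}\label{a:examples}

\begin{exam}\label{ex:heis}
In Theorem \ref{t:main}, the true commutator cannot be replaced by $G'$, even
for unipotent groups. Let $k=K$, and let $\sigma$ be an automorphism of $k$
which is not a power of Frobenius. Let $\tG$ be the three-dimensional Heisenberg
group, with center $Z=\Ga$, and put $G=\tG/\Fp$. Then $\Gt=Z$, and $\Gt\ra G'$
is the map $u\mapsto u^p-u$. Let $E$ be the quotient of $\tG\times\tG$ by the
diagonal copy of $Z$. Since $\sigma$ fixes $\Fp$, the map
$g\mapsto(g,\sigma g)$ descends to a homomorphism $\rho:G(k)\ra E(k)$. On the
true commutator it is given by
\[
u\mapsto u-\sigma(u)\in Z(E)=\Ga.
\]
If $\rho$ were standard on $G'(k)$, then by Lemma \ref{l:dense} the polynomial
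$u_1-u_\sigma$ would be invariant under $u_1\mapsto u_1+1$. This is false.
\end{exam}

\begin{exam}
One must divide by the center in Corollary \ref{c:center} and in Theorem
\ref{t:isogeny}(ii). Indeed, every additive map $\alpha$ defines an automorphism
$(x,y,z)\mapsto(x,y,z+\alpha(x))$ of the rational points of the Heisenberg
group.
\end{exam}

\begin{exam}
In Theorem \ref{t:isogeny}(i), the groups need not be isomorphic. For
$q\equiv2\pmod3$, one has $\mathrm{SL}_3(\Fq)\cong\mathrm{PGL}_3(\Fq)$. The
bound on the complexity is also needed. The group law
\[
(x,z)(x',z')=(x+x',\ z+z'+(x^q-x)x')
\]
on $\bA^2$ is noncommutative, yet its group of $\Fq$-points is $\Ga^2(\Fq)$.
\end{exam}

\begin{exam}
Theorem \ref{t:main} fails over imperfect fields. A nonzero derivation of $k$
gives a homomorphism
$\mathrm{SL}_2(k)\ra\mathrm{SL}_2(k[\epsilon]/\epsilon^2)$ which is not standard
\cite[8.18]{BT}.
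\end{exam}

\begin{thebibliography}{CGP}

\bibitem[Ax]{Ax} J.~Ax, {\it The elementary theory of finite fields}, Ann. of
Math. 88 (1968).

\bibitem[BD]{BD} M.~Boyarchenko and V.~Drinfeld, {\it Character sheaves on
unipotent groups in positive characteristic: foundations}, Selecta Math. 20
(2014).

\bibitem[Bor]{Bor} A.~Borel, {\it Linear algebraic groups}, 2nd ed., Springer,
1991.

\bibitem[BR]{BR} M.~Boyarchenko and I.~Rapinchuk, {\it On abstract
representations of the groups of rational points of algebraic groups in positive
characteristic}, arXiv:1603.03271.

\bibitem[BT]{BT} A.~Borel and J.~Tits, {\it Homomorphismes ``abstraits'' de
groupes alg\'ebriques simples}, Ann. of Math. 97 (1973).

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, {\it Pseudo-reductive
groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[Cha]{Cha} P.~Chatterjee, {\it On abstract homomorphisms of algebraic
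groups}, arXiv:1511.06180.

\bibitem[Del]{Del} P.~Deligne, {\it Vari\'et\'es de Shimura: interpr\'etation
modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos.
Pure Math. 33, part 2 (1979).

\bibitem[Des]{Des} T.~Deshpande, {\it Shintani descent for algebraic groups and
almost characters of unipotent groups}, Compositio Math. 152 (2016).

\bibitem[DG]{DG} M.~Demazure and P.~Gabriel, {\it Groupes alg\'ebriques},
Masson, 1970.

\bibitem[Fr\'e]{Fre} O.~Fr\'econ, {\it Algebraic $\overline{\mathbb Q}$-groups
as abstract groups}, Mem. Amer. Math. Soc. 255 (2018), no. 1219.

\bibitem[Gib]{Gib} J.~Gibbs, {\it Automorphisms of certain unipotent groups},
J. Algebra 14 (1970).

\bibitem[Kam]{Kam} M.~Kamgarpour, {\it Stacky abelianization of algebraic
groups}, Transform. Groups 14 (2009).

\bibitem[Kem]{Kem} G.~Kempf, {\it Linear systems on homogeneous spaces}, Ann. of
Math. 103 (1976).

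\bibitem[Lei]{Lei} A.~Leibman, {\it Polynomial mappings of groups}, Israel J.
Math. 129 (2002).

\bibitem[Lus]{Lus} G.~Lusztig, {\it Character sheaves I}, Adv. Math. 56 (1985).

\bibitem[LW]{LW} L.~Lifschitz and D.~Witte, {\it On automorphisms of arithmetic
subgroups of unipotent groups in positive characteristic}, arXiv:math/0007127.

\bibitem[Sei]{Sei} G.~Seitz, {\it Abstract homomorphisms of algebraic groups},
J. London Math. Soc. 56 (1997).

\bibitem[Ser]{Ser} J.-P.~Serre, {\it Groupes proalg\'ebriques}, Publ. Math.
IH\'ES 7 (1960).

\bibitem[St1]{St1} R.~Steinberg, {\it Representations of algebraic groups},
Nagoya Math. J. 22 (1963).

\bibitem[St2]{St2} R.~Steinberg, {\it Lectures on Chevalley groups}, Yale
University, 1968.

\bibitem[SV]{SV} M.~Stanojkovski and C.~Voll, {\it Hessian matrices,
automorphisms of $p$-groups, and torsion points of elliptic curves},
arXiv:1912.09860.

\bibitem[Tat]{Tat} J.~Tate, {\it Endomorphisms of abelian varieties over finite
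fields}, Invent. Math. 2 (1966).

\bibitem[Tit]{Tit} J.~Tits, {\it Groupes de Whitehead de groupes alg\'ebriques
simples sur un corps}, S\'eminaire Bourbaki, exp. 505, Lecture Notes in Math.
677, Springer, 1978.

\end{thebibliography}
\end{document}
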